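\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp limits of geometric stabilization for rhomboidal vortices
in two-dimensional photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a rhomboidal contour stabilizes a vortex with phase step $\pi/2$ in a weakly coupled discrete nonlinear Schr\"odinger lattice. For charge $S=2$ and a general on-site nonlinearity, we compute all seven nontrivial pairs of small eigenvalues and obtain an explicit stability criterion. It proves spectral stability in the Kerr case. In a saturable medium, the vortex is stable exactly when its intensity, in units of the saturation intensity, is at most $1+32\eps^2+O(\eps^4)$, where $\eps$ is the normalized coupling. The intensity used in the original study of geometric stabilization is the weak-coupling limit of this threshold. Finally, in the Kerr lattice, rhomboidal vortices of every charge $S\ge3$ exist, and every one of them is unstable.
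\end{abstract}

\maketitle

\section{Introduction}

Light in a waveguide array or an optically induced lattice can localize on a closed ring of sites while its phase winds $S$ times around the ring. Such discrete vortices were predicted in \cite{MK} and observed for $S=1$ in \cite{exp}. They are usually analyzed in the discrete nonlinear Schr\"odinger (DNLS) equation, by continuation from the anti-continuum limit of uncoupled sites.

Pelinovsky, Kevrekidis and Frantzeskakis \cite{PKF} treated square contours in this way. They found that the eight-site $S=2$ vortex is unstable. It can be stabilized by a defect \cite{KF} or by longer-range coupling \cite{K}. \"Oster and Johansson \cite{OJ} observed numerically that it is also enough to place the eight sites on a rhombus. Law, Song, Kevrekidis, Xu and Chen \cite{Law} named this effect geometric stabilization and presented it as generic, on the basis of the Kerr and saturable models.

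The analysis of \cite{Law} is of second order in the coupling and gives three of the seven nontrivial pairs of small eigenvalues. The other four vanish at that order and were followed numerically. The smallest rhombus, the $S=1$ vortex cross, was proved stable in the Kerr case by a fourth-order calculation \cite{KP}. Normal forms for degenerate states in chains were developed in \cite{DSPP}. To our knowledge, the four missing pairs have not been determined analytically, and the larger rhombi have not been classified.

Here we show that those four pairs decide stability, and that the answer depends on the nonlinearity. Theorem~\ref{t1} gives the criterion for $S=2$. Theorem~\ref{t2} shows that saturation destroys the stabilization beyond a sharp threshold, whose location requires the sixth order. Theorem~\ref{t3} treats every $S\ge3$. Together with \cite{KP}, it shows that \emph{the weakly coupled Kerr lattice has a spectrally stable rhomboidal vortex with phase step $\pi/2$ if and only if $S\le2$}. We use the Lyapunov--Schmidt reduction of \cite{PKF}, an effective potential for the phases in the spirit of \cite{AMS}, and a Krein signature count as in \cite{KP,KKS}.

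Section~II reduces existence and stability to finite dimensions. Section~III concerns $S=2$, and Section~IV the higher charges. Section~V lists what remains open.

\section{Discrete Models: Persistence and Linearization}

Consider the equation
\[
i\dot u=-\kappa(A-4)u-\mathcal N(|u|^2)u
\]
on $\mathbb Z^2$, where $Au$ is the sum of $u$ over the four nearest neighbors. Put $u=\sqrt\rho\,e^{i\mu t}w$, where the intensity $\rho$ satisfies $\mathcal N(\rho)=\mu+4\kappa$. Rescaling time by $\gamma=\mathcal N(\rho)-\mathcal N(0)\neq0$ gives
\begin{equation}\label{dnls}
i\dot w=f(|w|^2)w-\eps Aw,\qquad
f(s)=\frac{\mathcal N(\rho)-\mathcal N(\rho s)}{\gamma},\qquad \eps=\frac\kappa\gamma .
\end{equation}
We assume that $f$ is analytic near $0$ and $1$, with $f'(1)\ne0$, and write
\[
f(s)=1-as+a_2s^2+\cdots,\qquad f(1+x)=-x/b+b_2x^2+\cdots .
\]
The Kerr law $\mathcal N(s)=s$ has $a=b=1$. The saturable law $\mathcal N(s)=-1/(1+s)$ has
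\begin{equation}\label{sat}
f(s)=\frac{1-s}{1+\rho s},\qquad a=b=1+\rho,\qquad \gamma=\frac{\rho}{1+\rho}.
\end{equation}
Replacing $\mathcal N$ by $-\mathcal N$ leaves $f$ unchanged, and staggering changes the sign of $\eps$. Our results therefore cover defocusing media as well. We take $\eps>0$ and set $\tau=\eps^2$. The letter $C$ denotes positive constants independent of $\eps$ and of the solution.

Fix $S\ge2$. Number the $N=4S$ sites of the rhombus $|m|+|n|=S$ counterclockwise by $j\in\mathbb Z_N$, starting at $(S,0)$. The corners are $c\in\{0,S,2S,3S\}$, and sites off the rhombus are called empty. A \emph{rhomboidal vortex of charge $S$} is a stationary solution $\phi$ of (\ref{dnls}) in a small, $\eps$-independent $\ell^2$ neighborhood of the profile that equals $i^j$ on the rhombus and $0$ elsewhere. On the rhombus we write
\[
\phi_j=r_jz_j,\quad z_j=e^{i\theta_j},\quad
\theta_{j+1}-\theta_j=\frac\pi2+\delta_j,\quad
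\sigma_j=\delta_{j-1}+\delta_j,\quad \sum_j\delta_j=0 .
\]
Bond $j$ joins sites $j$ and $j+1$. It is a \emph{corner bond} if it touches a corner and a \emph{side bond} otherwise. Let $e_j$ be the number of corners among the sites $j\pm1$.

\subsection{The reduced potential}

Stationary states are critical points of
\[
W=\sum G(|\phi|^2)-\eps\langle\phi,A\phi\rangle,\qquad G'=f,\quad G(0)=0 .
\]
At $\eps=0$, the Hessian of $W$ in the $r_j$ and the empty-site values is invertible. The implicit function theorem eliminates these variables and leaves an analytic function $V(\theta,\eps)$. Its critical points with small $\delta$ are exactly the rhomboidal vortices. Multiplication by $(-1)^{m+n+S}$ shows that $V$ is even in $\eps$:
\[
V=\text{const}+\tau V_2+\tau^2V_4+\tau^3V_6+O(\tau^4).
\]
The quarter turn, and reflection combined with complex conjugation, show that $V$ is invariant under $\delta_j\mapsto\delta_{j+S}$ and $\delta_j\mapsto\delta_{-1-j}$. We call a vortex \emph{symmetric} if $\delta$ is fixed by both maps. A critical point within this class is a critical point of $V$.

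Let $B$ be the block of $A$ from the rhombus to the empty sites, and $A_0$ the block among empty sites. Put $r_j=1+\tau\zeta_j$, and $\phi=\eps y$ on the sublattice opposite to the rhombus. Eliminating the other empty sites gives, up to a constant and $O(\tau^4)$,
\begin{align*}
W={}&\tau\big[\|y\|^2-2\re\langle y,Bz\rangle\big]
-\tau^2\Big[2\re\langle y,B(\zeta z)\rangle+\frac2b\|\zeta\|^2+\|A_0y\|^2+\frac a2\sum|y|^4\Big]\\
&+\tau^3\Big[\frac{a_2}3\sum|y|^6+\Big(\frac{8b_2}3-\frac2b\Big)\sum\zeta_j^3\Big].
\end{align*}
This is stationary at $y=y^0+\tau F+O(\tau^2)$ and $\zeta=-bh/2+O(\tau)$, where
\[
y^0=Bz,\qquad h_j=\re\bar z_j(B^Ty^0)_j,\qquad
F=-\tfrac b2B(hz)+A_0^2y^0+a|y^0|^2y^0 .
\]
Substitution yields $V_2=-\|y^0\|^2$ and
\begin{align}
V_4&=-\|A_0y^0\|^2-\frac a2\sum|y^0|^4+\frac b2\sum h_j^2,\label{V4}\\
V_6&=-\|F\|^2+\frac{a_2}3\sum|y^0|^6-\frac{b^3}{8}\Big(\frac{8b_2}3-\frac2b\Big)\sum h_j^3.\label{V6}
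\end{align}
Consecutive sites of the rhombus have two common neighbors, the sites $c\pm1$ have one, and other pairs have none. Hence
\begin{align}
V_2&=\text{const}+4\sum_j\sin\delta_j+2\sum_c\cos\sigma_c,\label{V2}\\
h_j&=4-2\sin\delta_{j-1}-2\sin\delta_j-\sum_{c=j\pm1}\cos\sigma_c .\label{h}
\end{align}

\begin{lemma}\label{l1}
For $S\ge3$, we have $V_4=\mathrm{const}+\sum_{\rm side}g_j\delta_j+O(|\delta|^2)$, where
\[
g_j=12+2a-2b+2(b-2)(e_j+e_{j+1}).
\]
If only the four corner phases are displaced from $\delta=0$, by $x_k$ with $k\in\mathbb Z_4$, the quadratic part of $V_4$ is
\begin{align}
&4(b-a-1)\sum x_k^2 && (S\ge3),\label{Q3}\\
&(2b-1)\sum(x_{k+1}-x_k)^2-4a\sum x_k^2-\Big(\sum(-1)^kx_k\Big)^2 && (S=2).\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
We list the nonzero entries of $y^0$ and $A_0y^0$, with expansions up to $O(|\delta|^3)$. Let $n_j=1$ on corner bonds and $n_j=2$ on side bonds.
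\[
\begin{array}{l|l|l}
\text{entry of }y^0&\text{occurrences}&|\cdot|^4\\ \hline
z_j+z_{j+1}&n_j&4-8\delta_j+4\delta_j^2\\
z_{c-1}+z_c+z_{c+1}&1&1-4\sigma_c+6\sigma_c^2\\
z_c&1&1\\[6pt]
\text{entry of }A_0y^0&\text{occurrences}&|\cdot|^2\\ \hline
z_{j-1}+2z_j+z_{j+1}\ \ (j\text{ not a corner})&2-e_j&4-4\sigma_j+\sigma_j^2\\
2z_c+z_{c-1},\ \ 2z_c+z_{c+1},\ \ z_c&1\text{ each}&11-4\sigma_c\ \text{ in total}\\
z_{c-2}+2z_{c-1}+z_c+2z_{c+1}+z_{c+2}&1&1+4\sigma_c+4\sigma_c^2-2\sigma_{c-1}\sigma_{c+1}
\end{array}
\]
This list is for $S\ge3$. For $S=2$, the entry $z_{j-1}+2z_j+z_{j+1}$ occurs once for each odd $j$. The four entries in the last row are then replaced by the single entry $\sum_cz_c+2\sum_{j\,\rm odd}z_j$ at the origin.

For $S\ge3$, the linear part of (\ref{V4}) is therefore
\[
4\sum_{j\ \text{not a corner}}(2-e_j)\sigma_j+4a\sum_jn_j\delta_j+2a\sum_c\sigma_c-2b\sum_j(4-e_j)\sigma_j .
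\]
The coefficient of $\delta_j$ is $4+6a-14b$ on a corner bond and $16+8a-16b+2(b-2)(e_j+e_{j+1})$ on a side bond. Since $\sum\delta_j=0$, we may subtract the first from both, which gives $g_j$.

A displacement $x$ of the corner $c$ gives $\delta_{c-1}=x$, $\delta_c=-x$ and $\sigma_c=0$. For $S\ge3$, the three terms of (\ref{V4}) contribute $-4x^2$, $-4ax^2$ and $4bx^2$, with no cross terms between corners. For $S=2$ we have $\sigma_{2k+1}=x_{k+1}-x_k$, and the entry at the origin is $\sum(-1)^ke^{ix_k}$. This gives (\ref{Q2}).
\end{proof}

\subsection{The small eigenvalues}

Regard $\ell^2$ as a real Hilbert space, and let $J$ be multiplication by $i$. The linearization at a vortex is $\dot v=-JHv$, with
\[
Hv=f(|\phi|^2)v+2f'(|\phi|^2)\re(\bar\phi v)\phi-\eps Av .
\]
The vortex is called \emph{stable} if the spectrum of the complexified operator $-JH$ is imaginary, and \emph{unstable} otherwise. We write $V''$ for the Hessian in $\theta$, and $(Dq)_j=q_{j+1}-q_{j-1}$. At $\delta=0$, the matrix $M_2=V_2''$ and its kernel are given by
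\[
q^TM_2q=-2\sum_c(Dq)_c^2,\qquad
\mathcal K=\{q:\ q_{c+1}=q_{c-1}\text{ for all }c\}.
\]

\begin{lemma}\label{l2}
The following hold at every rhomboidal vortex, for small $\eps$.

(i) The spectrum in $|\lambda|\le1/2$ consists of the $2N$ zeros of $\det P(\lambda)$, where
\[
P(\lambda)=V''+\tau\lambda\Gamma-b\lambda^2\big(I+\tau E(\lambda)\big),\qquad
\Gamma=-\Gamma^T=4(1-b)D+O(|\delta|+\tau),
\]
and $E$ is analytic and uniformly bounded. The rest of the spectrum is imaginary.

(ii) If $b>0$ and $V''\le0$, the vortex is stable.

(iii) The $2N$ zeros can be matched with the numbers $\pm\sqrt{\nu/b}$, where $\nu$ runs over the eigenvalues of $V''$, with errors at most $C\tau(\|\Gamma\|+\eps)$.

(iv) Suppose that $\delta=O(\tau)$ along an analytic branch, so that $V''=\tau M_2+\tau^2M_4+O(\tau^3)$. Then the eigenvalues of size $O(\tau)$ are $\tau(\Lambda+o(1))$, where $\Lambda$ runs over the zeros of the determinant of
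\[
M_4+4(1-b)\Lambda D-b\Lambda^2\quad\text{compressed to }\mathcal K .
\]
\end{lemma}

\begin{proof}
(i) The eigenvalue equation is $(H-\lambda J)v=0$. On the rhombus write $v_j=z_j(p_j+iq_j)$. The block of $H-\lambda J$ in $p$ and the empty-site values is $\mathrm{diag}(-2/b,\,1-\lambda J)+O(\eps)$, which is invertible for $|\lambda|\le1/2$. Let $T(\lambda)$ be the Schur complement in $q$, and set $P=2RTR$ with $R=\mathrm{diag}(r_j)$.

The matrix $P$ is defined for every $\theta$, is analytic and even in $\eps$, and satisfies $P(\lambda)^T=P(-\lambda)$. At $\eps=0$ it equals $-b\lambda^2I$. At a critical point $P(0)=V''$, because $H=W''/2$, $q_j=r_j\,d\theta_j$, and the Hessian of a reduced function is the Schur complement. This gives the stated form. Rouch\'e's theorem gives $2N$ zeros.

To compute $\Gamma$, take $\delta=0$ and eliminate the empty sites first. This adds
\[
-\tau(1-\lambda J)^{-1}(L+2JD)+O(\tau^2)
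\]
to the block on the rhombus. Here $L$ is real symmetric and $L+2iD$ is the matrix with entries $\bar z_j(B^TB)_{jk}z_k$. To first order in each of $\lambda$ and $\tau$, the $pq$ block is $X=\lambda+2\tau D+\tau\lambda L$ and the $qp$ block is $-X$. The $\lambda$-dependent part of the $qq$ block is $2\tau\lambda D$. The $\tau\lambda$ term of $T$ is thus that of $2\tau\lambda D-\frac b2X^2$, namely $2(1-b)\tau\lambda D$.

At $\eps=0$ the spectrum is $\{0,\pm i\}$. For small $\eps$, the spectral subspaces $X_0$ and $X_1$ belonging to neighborhoods of $0$ and $\pm i$ are $H$-orthogonal, and $\dim X_0=2N$. The space $X_1$ is $O(\eps)$-close to the sequences supported on empty sites, so $H$ is uniformly positive on it. The operator $-JH$ is skew-adjoint on $X_1$ for the inner product $\langle H\cdot,\cdot\rangle$, so its spectrum there is imaginary.

(ii) By the Schur complement at $\lambda=0$, the negative and null indices of $H$ add up to $2N$: there are $N$ from $p$ and $N$ from $V''$. Since $H>0$ on $X_1$, it follows that $H\le0$ on $X_0$. An eigenvector $v\in X_0$ with $\re\lambda\ne0$ satisfies $\langle Hv,v\rangle=0$. Semidefiniteness and $H$-orthogonality then force $Hv=0$, a contradiction.

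(iii) Deform $V''-b\lambda^2$ linearly into $P$. Since $V''=O(\tau)$, all zeros are $O(\eps)$ throughout. Let $\Omega=\{\pm\sqrt{\nu/b}\}$, which contains $0$ by gauge invariance. The smallest singular value of $V''-b\lambda^2$ is at least $|b|\,|\lambda|\,\mathrm{dist}(\lambda,\Omega)$. The perturbation has norm at most $C\tau|\lambda|(\|\Gamma\|+|\lambda|)$. Hence the zeros stay in discs of radius $C\tau(\|\Gamma\|+\eps)$ about $\Omega$, and each connected component of their union keeps its number of zeros.

(iv) Multiply $P(\tau\Lambda)$ on both sides by the map that scales $\mathcal K^\perp$ by $\tau^{-1/2}$ and $\mathcal K$ by $\tau^{-1}$. The result converges, locally uniformly in $\Lambda$, to the direct sum of $M_2|_{\mathcal K^\perp}$ and the stated compression. Hurwitz's theorem finishes the proof.
\end{proof}

For a symmetric vortex, $P$ commutes with the shift $j\mapsto j+S$. Part (iv) then applies in each eigenspace of that shift separately.

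\section{Doubly-Charged Vortices: Spectrum and Saturation Threshold}

For $S=2$, the only symmetric configuration is $\delta=0$. It is therefore a critical point of $V$ for all small $\eps$, and it gives the vortex studied in \cite{OJ,Law}.

\begin{theorem}\label{t1}
For small $\eps$, the sixteen small eigenvalues of the symmetric $S=2$ vortex are the double zero due to gauge invariance, the three pairs
\[
\lambda=\pm\frac{2i\eps}{\sqrt b}+O(\eps^2)\ \ (\text{twice}),\qquad
\lambda=\pm\frac{2\sqrt2\,i\eps}{\sqrt b}+O(\eps^2),
\]
and four pairs with $\lambda^2=\eps^4(\nu_l/b+o(1))$, where
\[
\nu_0=-16a,\qquad \nu_1=\nu_3=8b-8a-4,\qquad \nu_2=16b-8a-16 .
\]
The vortex is stable if
\begin{equation}\label{crit}
a>0,\qquad b>0,\qquad 2b<2a+1,\qquad 2b<a+2 .
\end{equation}
It is unstable if one of these inequalities is strictly reversed.
\end{theorem}

\begin{proof}
The matrix $M_2$ is $-2$ times the Laplacian of the four-cycle of odd sites. Its nonzero eigenvalues are $-4,-4,-8$, so Lemma~\ref{l2}(iii) gives the first three pairs.

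The kernel $\mathcal K$ is spanned by the corner displacements and the constant vector $\mathbf 1$. The compression of $D$ to $\mathcal K$ vanishes, because $D\mathbf 1=0$, $D$ is antisymmetric, and no two corners are consecutive. The compression of $M_4$ annihilates $\mathbf 1$ and is otherwise the Hessian of (\ref{Q2}).

The modes $x_k=i^{lk}$ with $l=1,2,3$ are eigenvectors of this compression, with eigenvalues $\nu_l$. For $x_k=1$, the value of (\ref{Q2}) is $-16a$, and the component orthogonal to $\mathbf 1$ has squared norm $2$. This gives $\nu_0$. Lemma~\ref{l2}(iv) now yields the remaining pairs.

Under (\ref{crit}), we have $M_2\le0$ and $M_4<0$ on $\mathcal K\cap\mathbf 1^\perp$. So $V''<0$ on $\mathbf 1^\perp$, and Lemma~\ref{l2}(ii) gives stability. If an inequality is strictly reversed, then either $b<0$, or $b>0$ and some $\nu_l>0$. In both cases an eigenvalue has positive real part.
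\end{proof}

The Kerr nonlinearity satisfies (\ref{crit}). Its four slow pairs are, to leading order,
\[
\pm4i\eps^2,\qquad \pm2i\eps^2\ (\text{twice}),\qquad \pm2\sqrt2\,i\eps^2 .
\]
These have the multiplicities seen numerically in \cite{Law}. The three $O(\eps)$ pairs agree with those derived there.

For the saturable law (\ref{sat}), we have $\nu_0=-16(1+\rho)$ and $\nu_1=-4$, but $\nu_2=8(\rho-1)$ changes sign. In this mode, neighboring corners twist in opposite directions. The amplitudes of the sites between them respond through the last term of (\ref{V4}), which grows with saturation.

\begin{theorem}\label{t2}
Let $f$ be given by (\ref{sat}), with $\rho$ in a bounded subset of $[0,\infty)$, and let $\eps$ be small. The symmetric $S=2$ vortex is stable if and only if
\[
\rho\le\rho_c(\eps)=1+32\eps^2+O(\eps^4).
\]
The critical pair satisfies
\begin{equation}\label{pair}
(1+\rho)\lambda^2=8(\rho-1)\eps^4-256\eps^6+O\big(|\rho-1|\eps^6+\eps^8\big).
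\end{equation}
\end{theorem}

\begin{proof}
Let $\xi_{2k}=(-1)^k$ and $\xi_{2k+1}=0$. Up to a factor, $\xi$ is the only vector that changes sign under $j\mapsto j+2$ and is even under $j\mapsto-j$. Hence $V''\xi=\nu\xi$ exactly. The function $\nu/\tau^2$ is analytic in $(\rho,\tau)$ and equals $8(\rho-1)$ at $\tau=0$. On the orthogonal complement of $\mathbf 1$ and $\xi$, the matrix $V''$ is negative definite. So $\nu\le0$ implies stability by Lemma~\ref{l2}(ii).

The plane of vectors that change sign under $j\mapsto j+2$ is invariant under $P$. It is spanned by $\xi$ and its shift by one site. In this basis, $V''=\mathrm{diag}(\nu,-8\tau+O(\tau^2))$ and $\Gamma$ is off-diagonal. For $\lambda=O(\tau)$, eliminating the second coordinate gives
\[
\nu-b\lambda^2(1+O(\tau))=0 .
\]
By Rouch\'e's theorem this equation has one pair of roots, and $\lambda^2=(\nu/b)(1+O(\tau))$. Thus $\nu>0$ implies instability.

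It remains to find the $\tau^3$ term of $\nu$ at $\rho=1$. There $a=b=a_2=2$ and $b_2=1/4$, so (\ref{V6}) becomes
\[
V_6=-\|F\|^2+\tfrac23\sum|y^0|^6+\tfrac13\sum h_j^3,\qquad
F=-B(hz)+A_0^2y^0+2|y^0|^2y^0 .
\]
Displace the phases by $x\xi$ and put $s=\sin x$. Then $z_0=e^{ix}$, $z_2=-e^{-ix}$ and $z_{\pm1}=\pm i$. By (\ref{h}), $h=4$ at the corners and $h_{\pm1}=2\pm4s$. The values of $A_0y^0$ at $(0,0)$, $(2,2)$, $(3,\pm1)$ and $(4,0)$ are $4is$, $2i(1+s)$, $2z_0\pm i$ and $z_0$, respectively.

The table lists one site from each symmetry orbit on which $F\neq0$. The other sites of an orbit give the same moduli, with $x$ or $-x$. The last column is the coefficient of $x^2$ in $|F|^2$.
\[
\begin{array}{c|c|c|c|c|c}
\text{site}&\text{orbit size}&y^0&A_0^2y^0&F&[x^2]\\ \hline
(1,0)&4&z_0&4is&-2\cos x-6is&32\\
(3,0)&4&z_0&5z_0&3z_0&0\\
(2,1)&8&z_0+i&2\cos x+i(3+4s)&(2+4s)\cos x+i(5+4s+4s^2)&68\\
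(3,2)&8&0&2\cos x+i(3+4s)&2\cos x+i(3+4s)&12\\
(4,1)&8&0&3z_0+i&3z_0+i&0\\
(5,0)&4&0&z_0&z_0&0
\end{array}
\]
The coefficient of $x^2$ in $\|F\|^2$ is $128+544+96=768$. In $\sum|y^0|^6$ it is $8\cdot24=192$, from the terms $(2\pm2s)^3$. In $\sum h_j^3$ it is $4\cdot96=384$, from the terms $(2\pm4s)^3$. So in $V_6$ it is
\[
-768+128+128=-512 .
\]
Since $\|\xi\|^2=4$, the $x^2$ coefficient of $V$ is $2\nu$. Therefore
\[
\nu/\tau^2=8(\rho-1)-256\tau+O(|\rho-1|\tau+\tau^2).
\]
This proves (\ref{pair}). The implicit function theorem gives a unique, simple zero $\rho_c=1+32\tau+O(\tau^2)$.
\end{proof}

In the original variables, the stability condition reads
\[
\mu+4\kappa\le-\tfrac12+32\kappa^2+O(\kappa^4).
\]
The value $\mu=-1/2$ was chosen in \cite{Law} as entailing no loss of generality, but it is the critical value. With the stationary equation as printed there, $\rho=1+16\kappa+O(\kappa^2)$. Multiplying the eigenvalue in (\ref{pair}) by $\gamma$ then gives a \emph{real} pair, $\pm16\kappa^{5/2}(1+O(\kappa))$.

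If instead the shift $4\kappa$ is absorbed into the propagation constant, as in \cite{PKF}, then $\rho=1$. The vortex is stable in that case, and the pair is $\pm32\sqrt2\,i\kappa^3(1+O(\kappa^2))$. In either convention, the vortex is unstable at weak coupling for every fixed $\mu\in(-1/2,0)$.

\section{Higher Charges: Bifurcation Analysis and Instability}

For $S\ge3$, symmetry no longer fixes the phases, and the continuation need not be unique. Parts (a) and (b) below apply to all solutions near the limiting profile, symmetric or not.

\begin{theorem}\label{t3}
Fix $S\ge3$ and $f$ with $b>0$, and let $\eps$ be small.

(a) If $S\ge5$ and $b\ne2$, every rhomboidal vortex has an eigenvalue with $\re\lambda\ge\eps^{3/2}/C$.

(b) If $S=3$ or $4$ and the nonlinearity is Kerr, every rhomboidal vortex has an eigenvalue with $\re\lambda\ge\eps^2/C$.

(c) If $S=3$ or $4$, there is a unique symmetric vortex up to a global phase. It is unstable if $\beta_S>0$, where $\beta_3=12b-4a$ and $\beta_4=8+8b-4a$. This includes every saturable medium (\ref{sat}). For $S=3$ and $a=b$, there is an eigenvalue $2\sqrt3\,\eps^2(1+o(1))$.

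(d) Symmetric vortices exist for all $S\ge6$ if $b\ne2$, and for $S=5$ if $b<2$.
\end{theorem}

\begin{proof}
At a critical point on $\sum\delta_j=0$, all the derivatives $\partial V/\partial\delta_j$ are equal. Let $j$ be a bond at the corner $c$, and let $k,l$ be side bonds. By (\ref{V2}) and Lemma~\ref{l1},
\begin{align}
2\sin\sigma_c&=4(\cos\delta_j-\cos\delta_k)-\tau g_k+\mathcal R,\label{A}\\
\cos\delta_{c-1}-\cos\delta_c&=\mathcal R,\label{B}\\
4(\cos\delta_k-\cos\delta_l)&=\tau(g_l-g_k)+\mathcal R.\label{C}
\end{align}
Here each $\mathcal R$ is an analytic function of size $O(\tau|\delta|+\tau^2)$. Let $d$ and $d'$ be the maxima of $|\delta_j|$ over the side bonds and the corner bonds, respectively.

\emph{Step 1: a bound at the corners.} Suppose that $d'^2>M(d^2+\tau)$ for a large constant $M$, and take a corner where $d'$ is attained. By (\ref{A}), $d'^2/2\le|\sigma_c|\le2d'^2$. Hence $|\delta_{c-1}-\delta_c|\ge d'$. Equation (\ref{B}) then gives $d'^3\le C\tau d'$, which is impossible for large $M$. So $d'^2=O(d^2+\tau)$, and (\ref{A}) yields
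\begin{equation}\label{sum}
\sigma_c=O(d^2+\tau),\qquad \sum_{\rm side}\delta_k=-\sum_c\sigma_c=O(d^2+\tau).
\end{equation}

\emph{Step 2: instability when $d\ge M_0\tau$, for a large constant $M_0$.} Let $t_1\le\dots\le t_n$, with $n\ge3$, have sum zero and maximal modulus $d$. Then $t_1\le-d/(n-1)$ and $t_n\ge d/(n-1)$. If $t_2\le0$, then $t_1+t_2\le t_1$. Otherwise $t_1+t_2\le-t_n$. In both cases $t_1+t_2\le-d/(n-1)$.

By (\ref{sum}), the mean of the $4(S-2)$ side values is an arbitrarily small fraction of $d$, once $M_0$ is large and $|\delta|$ is small. Applying the preceding observation after subtracting the mean, we find two side bonds with $\delta_k+\delta_l\le-d/C$.

Let $q$ be a phase displacement that raises $\delta_k$ by $1$, lowers $\delta_l$ by $1$, and fixes the other bonds. Then
\[
q^TV''q=-4\tau(\sin\delta_k+\sin\delta_l)+O(\tau^2)\ge\tau d/C .
\]
The error in Lemma~\ref{l2}(iii) is $O(\tau)$, which is small compared with $\sqrt{\tau d}$ when $M_0$ is large. Hence some eigenvalue has
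\begin{equation}\label{rate}
\re\lambda\ge\sqrt{\tau d}/C .
\end{equation}

\emph{Step 3: proof of (a).} For $S\ge5$, the side bonds $1$ and $2$ have $g_1-g_2=2(b-2)\ne0$. Equation (\ref{C}) forces $d\ge\eps/C$. Thus Step 2 applies, and (\ref{rate}) proves (a).

\emph{Step 4: proof of (b).} By Step 2, we may assume that $d\le M_0\tau$. Then $\delta=O(\eps)$ and $\sigma_c=O(\tau)$. All side bonds have the same coefficient $g$, equal to $4+2a+2b$ for $S=3$ and to $8+2a$ for $S=4$. Equation (\ref{A}) gives $\sigma_c\le-\tau g/2+o(\tau)$.

Let $q$ be the unit displacement of one corner. By (\ref{V2}) and (\ref{Q3}),
\begin{equation}\label{corner}
q^TV''q=-4\tau\sigma_c+8(b-a-1)\tau^2+o(\tau^2)\ge(\beta_S+o(1))\tau^2,
\end{equation}
because $2g+8(b-a-1)=\beta_S$. In the Kerr case, $\beta_3=8$ and $\beta_4=12$. Moreover $b=1$, so $\Gamma=O(\eps)$ and the error in Lemma~\ref{l2}(iii) is $o(\tau)$. This proves (b).

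\emph{Step 5: proof of (c).} A symmetric configuration has the value $\delta_0$ on the corner bonds and $-2\delta_0/(S-2)$ on the side bonds. Equation (\ref{A}) becomes
\[
4\delta_0+\tau g=O(\delta_0^2+\tau|\delta_0|+\tau^2).
\]
It has a unique small solution, analytic in $\tau$, with $\sigma_c=-\tau g/2+O(\tau^2)$.

For $S=3,4$, every vector of $\mathcal K$ that is invariant under $j\mapsto j+S$ is even under $j\mapsto-j$. Since $D$ maps even vectors to odd ones, its compression to this subspace vanishes. The subspace contains the indicator $q$ of the corners, and the computation in (\ref{corner}) gives $q^TM_4q=4\beta_S$. If $\beta_S>0$, Lemma~\ref{l2}(iv) therefore has a root $\Lambda>0$.

For $S=3$, the subspace is spanned by $q$ and $\mathbf 1$, and the component of $q$ orthogonal to $\mathbf 1$ has squared norm $8/3$. So $\Lambda^2=3\beta_3/(2b)$, which equals $12$ when $a=b$.

\emph{Step 6: proof of (d).} In the symmetric class, we must solve (\ref{A}), (\ref{C}) and
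\[
2\delta_0+2\delta_1+\sum_{k=2}^{S-3}\delta_k=0,\qquad \delta_k=\delta_{S-1-k}.
\]
Choose signs $\chi_k=\chi_{S-1-k}=\pm1$ for $2\le k\le S-3$, and let $\ell$ be their sum.

Suppose first that $(\ell^2-4)(b-2)>0$. For $b<2$ this is achieved by $\ell=1$ if $S$ is odd, and by $\ell=0$ if $4$ divides $S$. For $b>2$ and $S\ge7$, it is achieved by $\ell=S-4$. Put $\delta_0=\tau y_0$ and $\delta_k=\eps y_k$ for $1\le k\le S-3$. The rescaled equations are analytic in $\eps$, and at $\eps=0$ they read
\[
4y_0=2y_1^2-g_1,\qquad y_1^2-y_k^2=b-2\ \ (2\le k\le S-3),\qquad 2y_1+\sum_{k=2}^{S-3}y_k=0 .
\]
They have the solution
\[
y_k=\chi_k\omega,\qquad y_1=-\ell\omega/2,\qquad \omega=\sqrt{4(b-2)/(\ell^2-4)} .
\]
After the other unknowns are eliminated, the last equation has $y_1$-derivative $2-\ell^2/2\ne0$. The implicit function theorem applies.

The remaining cases have $S\equiv2\pmod4$, and then we can take $\ell=-2$. Put $\vartheta=\tau^{1/3}$ and
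\[
\delta_0=\vartheta^2y_0,\qquad \delta_1=\vartheta y_1,\qquad \delta_k=\chi_k(\vartheta y_1+\vartheta^2y_k).
\]
Divide (\ref{A}) and the constraint by $\vartheta^2$, and (\ref{C}) by $\vartheta^3$. At $\vartheta=0$ we obtain
\[
2y_0=y_1^2,\qquad 2y_1y_k=2-b,\qquad 2y_0+\sum_{k=2}^{S-3}\chi_ky_k=0 .
\]
These reduce to $y_1^3=2-b$, whose real root is simple. The implicit function theorem applies again.
\end{proof}

The proof identifies two obstructions. For $S=3,4$, the fourth-order terms shift the phases so that the corners lose their restoring force. For $S\ge5$, the side bonds have different maximal currents. Carrying a common current forces some phase steps below $\pi/2$, and these bonds destabilize the ring. On the branches just constructed for $S\equiv2\pmod 4$, the phase corrections have size $\eps^{2/3}$, and (\ref{rate}) gives the larger growth rate $\re\lambda\ge\eps^{4/3}/C$.

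\section{Conclusions and Future Challenges}

Geometric stabilization of the $S=2$ vortex holds at weak coupling under the explicit conditions (\ref{crit}), which include the Kerr lattice. It is not generic in the nonlinearity, since a saturable medium loses it above $\rho_c=1+32\eps^2+O(\eps^4)$. In the Kerr lattice it does not extend to any larger rhombus with phase step $\pi/2$. This does not conflict with the stable $S=3$ vortex of \cite{PKF}, whose phase step is $3\pi/4$.

Our results concern spectral stability in the discrete model, and we have not estimated how small the coupling must be. Theorem~\ref{t3} leaves open the value $b=2$ for $S\ge5$, and nonsymmetric vortices with $S=3,4$ in non-Kerr media. It would also be useful to follow the curve $\rho_c(\eps)$ to finite coupling, and to learn whether it has a counterpart in the continuum photorefractive model of \cite{Law}.

\end{document}
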